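\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}

\begin{document}

\title[Hankel forms for two arbitrary radial weights]{Hankel forms on Bergman spaces induced by two arbitrary radial weights, and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded Hankel forms on $A^p_\om\times A^{q'}_\nu$ are characterized for $1<q<p<\infty$ and all radial weights $\om$ and $\nu$. This describes the bounded small Hankel operators $h^\nu_f:A^p_\om\to A^q_\nu$ for every radial $\om$ whenever the Bergman projection $P_\nu$ is bounded on $L^q_\nu$. It also gives $A^{p_0}_\om=A^{p_1}_\om\odot A^{p_2}_\om$ for every radial $\om$ if $p_0^{-1}=p_1^{-1}+p_2^{-1}<1$. Further, for two-sided doubling weights with $\widehat\eta^{1/p_0}\asymp\widehat\om^{1/p_1}\widehat\nu^{1/p_2}$ and all $0<p_1,p_2<\infty$, each function in $A^{p_0}_\eta$ is shown to be a single product of functions in $A^{p_1}_\om$ and $A^{p_2}_\nu$. This answers a question of Duan, R\"atty\"a, Wang and Wu.
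\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\nu$ be a radial weight on the unit disc $\D$ and let $P_\nu$ be its Bergman projection. The small Hankel operator with symbol $f\in A^1_\nu$ is defined on polynomials by
$$
h^\nu_f(g)=P_\nu(f\overline g),
$$
and the associated Hankel form is $(g,h)\mapsto\langle gh,f\rangle_{L^2_\nu}$. Let $1<q<p<\infty$ and $s=\frac{pq}{p-q}$. Duan, R\"atty\"a, Wang and Wu \cite[Theorem~1]{DRWW} proved that if $\om$ and $\nu$ belong to the two-sided doubling class $\DDD$, and $f\log\frac{e}{1-|\cdot|}\in L^1_\nu$, then $h^\nu_f:A^p_\om\to A^q_\nu$ is bounded if and only if
\begin{equation}\label{old}
\int_\D|f^{(n)}(z)|^s(1-|z|)^{ns}\left(\frac{\widehat\nu(z)}{\widehat\om(z)}\right)^{\frac sq}\frac{\widehat\om(z)}{1-|z|}\,dA(z)<\infty
\end{equation}
for large $n$. They deduced a weak factorization, and left open both the case of the one-sided doubling class $\DD$ and the existence of a strong factorization with distinct weights. We improve on their results in three ways. First, we characterize the bounded forms in this range of exponents with no doubling or regularity hypothesis on either weight. Second, we characterize the bounded operators for arbitrary radial $\om$ and all $\nu\in\DD$, a setting in which \eqref{old} is no longer the right condition. Third, we prove that their weak factorization is a strong one, and that it holds for all positive exponents.

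For standard weights, Hankel operators between Bergman spaces were studied by Janson \cite{J}, Bonami and Luo \cite{BL}, and Pau and Zhao \cite{PZ}. Korhonen and R\"atty\"a \cite{KR} treated $\om=\nu\in\DD$, and Eskandari and Per\"al\"a \cite{EP} considered forms induced by measures in that setting. Other recent work concerns measurable symbols \cite{PR24} and Bergman--Orlicz spaces \cite{LZ} for a weight in $\DDD$, Besov spaces on the polydisc \cite{CLi}, and tent spaces with power weights \cite{CL}. See \cite{CFP} for Fock spaces with explicit weights. As far as we know, \cite{DRWW} has remained the most general result for two unrelated radial weights.

We now fix the notation. A radial weight is a non-negative $\om\in L^1[0,1)$, extended to $\D$ by $\om(z)=\om(|z|)$, such that $\widehat\om(z)=\int_{|z|}^1\om(r)\,dr>0$ on $\D$. The Bergman space $A^p_\om$ consists of the analytic functions in $L^p_\om=L^p(\om\,dA)$, where $dA$ is the normalized area measure. Polynomials are dense in it. We write $\om_x=\int_0^1r^x\om(r)\,dr$ and $\widetilde\om(z)=\widehat\om(z)/(1-|z|)$. We have $\om\in\DD$ if $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$ for all $r$, and $\om\in\DDD$ if in addition $\widehat\om(r)\ge C'\widehat\om(1-\frac{1-r}K)$ for some $C',K>1$. Integrals over the unit circle $\T$ are normalized, $\|\cdot\|_p$ is the norm of $L^p(\T)$, and $\PP_t$ is the Poisson operator, which multiplies $\xi^n$ by $e^{-t|n|}$. As usual $p'=\frac p{p-1}$. The constants in $\lesssim$ and $\asymp$ depend only on the weights and the exponents, unless stated otherwise.

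The characterization is read from a polygon determined by the moments. Put
$$
\varphi(u)=\frac1p\log(2\om_{pu+1}),\quad u\ge0,
$$
so that $e^{\varphi(m)}=\|z^m\|_{A^p_\om}$. Let $m_0=0$, and let $m_{k+1}$ be the least integer $m>m_k$ such that
\begin{equation}\label{nodes}
\varphi(m_k)+\varphi(m)-2\varphi\left(\frac{m_k+m}2\right)\ge2.
\end{equation}
Let $\Phi$ be the piecewise linear interpolant of $\varphi$ with nodes $m_k$, and let $x_k$ be its slope on $[m_k,m_{k+1}]$. Set $M_k=m_{k+1}-m_k$ and $\alpha_m=e^{\Phi(m)}$. We will see that $x_k$ increases to $0$ and $\alpha_m\asymp\|z^m\|_{A^p_\om}$. The same construction for $(\nu,q')$ in place of $(\om,p)$ gives nodes $n_l$, slopes $y_l$, lengths $N_l$ and numbers $\beta_n$. With $x_{-1}=y_{-1}=-\infty$, the interlacing of the slopes is recorded by the finite sets
$$
L_k=\{l:x_{k-1}<y_l\le x_k\},\qquad K_l=\{k:y_{l-1}\le x_k<y_l\},
$$
and by the numbers
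$$
\delta_l=\min_{k\ge0}\left(|y_l-x_k|+\frac1{M_k}\right),\qquad
\e_k=\min_{l\ge0}\left(|x_k-y_l|+\frac1{N_l}\right).
$$

A complex sequence $b=\{b_n\}_{n\ge0}$ induces the functional $\Lambda_b(F)=\sum_n\widehat F(n)\overline{b_n}$ and the Hankel form $H_b(g,h)=\Lambda_b(gh)$ on polynomials. We cut $b$ into the blocks
$$
X_l(\xi)=\sum_{n=n_l}^{n_{l+1}-1}\frac{b_{m_k+n}}{\alpha_{m_k}\beta_n}\xi^{m_k+n},\quad l\in L_k,\qquad
Y_k(\xi)=\sum_{m=m_k}^{m_{k+1}-1}\frac{b_{m+n_l}}{\alpha_m\beta_{n_l}}\xi^{m+n_l},\quad k\in K_l.
$$
Each $b_n$ occurs in exactly one block. Finally, define
$$
\XX(b)^s=\sum_{k=0}^\infty\int_\T\bigg(\sum_{l\in L_k}\PP_{\delta_l}|X_l|^q\bigg)^{\frac sq},\qquad
\YY(b)^s=\sum_{l=0}^\infty\int_\T\bigg(\sum_{k\in K_l}\PP_{\e_k}|Y_k|^{p'}\bigg)^{\frac s{p'}}.
$$

\begin{theorem}\label{T1}
Let $1<q<p<\infty$, and let $\om$ and $\nu$ be radial weights. Then $H_b$ is bounded on $A^p_\om\times A^{q'}_\nu$ if and only if $\XX(b)$ and $\YY(b)$ are finite. Moreover,
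$$
\|H_b\|\asymp\XX(b)+\YY(b).
$$
\end{theorem}

For standard weights the nodes grow geometrically, the sets $L_k$ and $K_l$ have bounded size, and one obtains a Besov-type norm. The inner sums matter when one polygon has many edges between two consecutive slopes of the other.

The proof does not use atomic decompositions or Bergman kernel estimates. Its starting point is a block decomposition of the kind due to Lusky and his coauthors \cite{BLT,HL}, which we prove in the form needed. Sums of Poisson integrals appear as in Luecking's embedding theorems for Hardy spaces \cite{Lu}. Division by an outer function goes back to Cohn and Verbitsky \cite{CV}, and random signs are used as in \cite{PZ,CL}. The new points are the merging of the two polygons and a factorization which keeps both factors inside prescribed blocks (Lemma~\ref{L:fact}).

\begin{theorem}\label{T2}
Let $1<q<p<\infty$, let $\om$ and $\nu$ be radial weights, let $f\in A^1_\nu$, and put $b_n=2\nu_{2n+1}\widehat f(n)$. If $h^\nu_f:A^p_\om\to A^q_\nu$ is bounded, then $\XX(b)+\YY(b)<\infty$. If $\nu\in\DD$ or $q=2$, then the converse holds, and
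$$
\|h^\nu_f\|_{A^p_\om\to A^q_\nu}\asymp\XX(b)+\YY(b).
$$
\end{theorem}

By a recent theorem of Li and Wang \cite[Theorem~1.1]{LW}, ``$\nu\in\DD$ or $q=2$'' holds exactly when $P_\nu$ is bounded on $L^q_\nu$.

A new condition is needed already for $\om,\nu\in\DD$. Take $\nu\equiv1$, $\widehat\om(r)=1/\log\frac e{1-r}$ and
$$
f(z)=\sum_{j\ge2}\left(\frac{2^j}{j\log j}\right)^{\frac1q}z^{2^j}.
$$
Since the series is lacunary, the integral means of $f^{(n)}$ of any fixed order are comparable to $2^{jn}(2^j/(j\log j))^{1/q}$ when $1-r\asymp2^{-j}$. Hence $f\log\frac e{1-|\cdot|}\in L^1_\nu$, and \eqref{old} holds because $\sum j^{-1}(\log j)^{-s/q}<\infty$. However, $h^\nu_f(1)=f\notin A^q_\nu$ because $\sum(j\log j)^{-1}=\infty$.

We turn to factorization. The weak product $A^{p_1}_\om\odot A^{p_2}_\nu$ consists of the sums $\sum g_jh_j$ with $\sum\|g_j\|_{A^{p_1}_\om}\|h_j\|_{A^{p_2}_\nu}<\infty$, normed by the infimum of the last sum. The next result follows from \cite[Theorem~5]{KR} if $\om\in\DD$. We obtain it for all radial weights, including the rapidly decreasing ones.

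\begin{theorem}\label{T3}
Let $1<p_0,p_1,p_2<\infty$ satisfy $p_0^{-1}=p_1^{-1}+p_2^{-1}$, and let $\om$ be a radial weight. Then $A^{p_0}_\om=A^{p_1}_\om\odot A^{p_2}_\om$ with equivalent norms.
\end{theorem}

Strong factorization with one weight is due to Horowitz \cite{H}, and was extended in \cite{HS,KR}. Our last result settles the question for distinct weights raised after \cite[Theorem~2]{DRWW}.

\begin{theorem}\label{T4}
Let $0<p_0,p_1,p_2<\infty$ satisfy $p_0^{-1}=p_1^{-1}+p_2^{-1}$, and let $\om,\nu,\eta\in\DDD$ satisfy $\widehat\eta^{1/p_0}\asymp\widehat\om^{1/p_1}\widehat\nu^{1/p_2}$. Then for each $F\in A^{p_0}_\eta$ there exist $g\in A^{p_1}_\om$ and $h\in A^{p_2}_\nu$ such that
$$
F=gh,\qquad\|g\|_{A^{p_1}_\om}\|h\|_{A^{p_2}_\nu}\asymp\|F\|_{A^{p_0}_\eta}.
$$
\end{theorem}

This is proved independently of Theorem~\ref{T1}. Following Horowitz, we distribute the zeros of $F$ at random. Here each zero has its own probability, which is found by splitting $\log|F|$ into two subharmonic functions with prescribed majorants.

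We close the introduction with what remains open. The ranges $p\le q$ and $q\le1$, which \cite{DRWW} covers for weights in $\DDD$, are not treated here. Neither is the sufficiency in Theorem~\ref{T2} when $P_\nu$ is unbounded on $L^q_\nu$. We also do not know whether a single product suffices in Theorem~\ref{T3}.

\section{Linearizing the moments}

The spectrum of a polynomial is the set of indices of its non-zero coefficients. By the M.~Riesz theorem, the projections onto intervals of indices are uniformly bounded on $L^p(\T)$ for $1<p<\infty$. If $u$ has spectrum in $[m,m']$, then for all real $x,x'$,
\begin{equation}\label{spec}
|u(e^x\cdot)|\le\max\big\{e^{m(x-x')},e^{m'(x-x')}\big\}\,\PP_{|x-x'|}|u(e^{x'}\cdot)|\quad\text{on }\T.
\end{equation}
This is the Poisson formula for $z^{-m}u(z)$ if $x\le x'$, and for $z^{m'}u(1/z)$ otherwise.

\begin{lemma}\label{L:poly}
Let $1<p<\infty$ and let $\om$ be a radial weight. Then the nodes $m_k$ are well defined, $0\le\Phi-\varphi\lesssim1$, the slopes $x_k$ increase to $0$, and
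\begin{equation}\label{sep}
x_{k+1}-x_k\ge\frac2{M_k}+\frac2{M_{k+1}},\quad k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi$ is convex and decreases to $-\infty$, and $\varphi(u)=o(u)$ because $\widehat\om>0$. If \eqref{nodes} failed for all $m$, then $\psi(u)=\varphi(m_k)-\varphi(m_k+u)-2$ would satisfy $\psi(2u)>2\psi(u)$ for positive integers $u$. This is impossible, as $\psi(u)\to\infty$ and $\psi(u)=o(u)$.

When $m$ increases by one, the left side of \eqref{nodes} increases by at most $2(\varphi(0)-\varphi(\frac12))$. Hence $1\le\Phi-\varphi\lesssim1$ at the midpoint of $[m_k,m_{k+1}]$. On this interval $\Phi-\varphi$ is non-negative and concave, so it is at most twice its value at the midpoint. Further, the difference quotient of $\varphi$ is at least $x_k+2/M_k$ on the right half of $[m_k,m_{k+1}]$, and at most $x_{k+1}-2/M_{k+1}$ on the left half of $[m_{k+1},m_{k+2}]$. Convexity gives \eqref{sep}. Finally $x_k\to0$ since $\Phi(u)=o(u)$.
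\end{proof}

For $x<0$ define the maximal term and the normalized trace by
$$
\mu(x)=\max_{m\ge0}\frac{e^{mx}}{\alpha_m},\qquad T_xg(\xi)=\frac{g(e^x\xi)}{\mu(x)},\quad\xi\in\T.
$$
Let $x_{i-1}\le x\le x_i$. The increment of $u\mapsto ux-\Phi(u)$ over $[m_j,m_{j+1}]$ is $M_j(x-x_j)$. Thus $\mu(x)=e^{m_ix}/\alpha_{m_i}$. By \eqref{sep} the increment is at least $2$ for $j\le i-2$ and at most $-2$ for $j\ge i+1$, and therefore
\begin{equation}\label{decay}
e^{ux-\Phi(u)}\lesssim e^{-|k-i|}\mu(x),\quad m_k\le u\le m_{k+1},\quad x_{i-1}\le x\le x_i.
\end{equation}
Since $\mu(x_k)=e^{ux_k-\Phi(u)}$ for $m_k\le u\le m_{k+1}$, \eqref{spec} and \eqref{decay} show that
\begin{equation}\label{off}
|T_{x_i}g|\lesssim e^{-|k-i|}\,\PP_{|x_i-x_k|}|T_{x_k}g|\quad\text{if $g$ has spectrum in }[m_k,m_{k+1}].
\end{equation}
Moreover, Hardy's convexity theorem gives
\begin{equation}\label{convex}
\|T_xg\|_p\le\max\big\{\|T_{x_{i-1}}g\|_p,\|T_{x_i}g\|_p\big\},\quad x_{i-1}\le x\le x_i,
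\end{equation}
where the first term is omitted if $i=0$.

\begin{lemma}\label{L:norm}
Let $1<p<\infty$ and let $\om$ be a radial weight. Then each polynomial $g$ satisfies
\begin{equation}\label{norm}
\|g\|^p_{A^p_\om}\asymp\sum_k\|T_{x_k}g\|_p^p.
\end{equation}
If $g=\sum_kg_k$ is a finite sum in which $g_k$ has spectrum in $[m_k,m_{k+1}]$, then
\begin{equation}\label{synth}
\|g\|^p_{A^p_\om}\lesssim\sum_k\|T_{x_k}g_k\|_p^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the image of $\om\,dA$ under $z\mapsto\log|z|$, so that $\int e^{pux}d\tau(x)=e^{p\varphi(u)}$. Then $\int_{x_{i-1}}^{x_i}\mu^p\,d\tau\le1$ for each $i$. Hence \eqref{convex}, \eqref{off} and Young's inequality give
$$
\|g\|^p_{A^p_\om}=\int\|T_xg\|_p^p\,\mu(x)^p\,d\tau(x)\le2\sum_i\|T_{x_i}g\|_p^p\lesssim\sum_k\|T_{x_k}g_k\|_p^p.
$$
It remains to bound the last sum by $\|g\|^p_{A^p_\om}$ when $g_k$ is the projection of $g$ onto $[m_k,m_{k+1})$.

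Let $c=(m_k+m_{k+1})/2$, and consider the probability measure $d\pi_k=e^{pcx-p\varphi(c)}d\tau$. By Lemma~\ref{L:poly} and \eqref{decay},
$$
\int e^{\pm pM_k(x-x_k)/2}\,d\pi_k(x)=e^{p(\Phi(c)-\varphi(c))}\lesssim1,\qquad
\pi_k((x_{i-1},x_i])\lesssim e^{-p|k-i|}.
$$
So there is a constant $C$, independent of $k$, such that the set
$$
U_k=\{x:M_k|x-x_k|\le C\}\cap\bigcup_{|i-k|\le C}(x_{i-1},x_i]
$$
has $\pi_k(U_k)\ge\frac12$. For $x\in U_k$, the M.~Riesz theorem and \eqref{spec} yield
$$
\|g(e^x\cdot)\|_p\gtrsim\|g_k(e^x\cdot)\|_p\gtrsim e^{c(x-x_k)}\|g_k(e^{x_k}\cdot)\|_p\asymp e^{cx-\varphi(c)}\|T_{x_k}g_k\|_p.
$$
Thus $\|T_{x_k}g_k\|_p^p\lesssim\int_{U_k}\|g(e^x\cdot)\|_p^p\,d\tau(x)$. The sets $U_k$ have bounded overlap, so summing over $k$ finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}

We write $\sigma(y)$ and $S_y$ for the maximal term and the trace associated with $(\nu,q')$. The results of the previous section apply to them as well.

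Arrange the edges of both polygons in one list by increasing slope, with the edge of $\nu$ first in case of a tie. If $l\in L_k$, the edges preceding the one of slope $y_l$ have total length $m_k+n_l$. The same holds for the edge of slope $x_k$ if $k\in K_l$. Hence the index intervals of the blocks $X_l$ and $Y_k$ partition the non-negative integers. Since $\mu(y_l)\sigma(y_l)=e^{(m_k+n)y_l}/(\alpha_{m_k}\beta_n)$ for $l\in L_k$ and $n_l\le n\le n_{l+1}$, and similarly at $x_k$, each polynomial $F$ satisfies
\begin{equation}\label{rep}
\Lambda_b(F)=\sum_l\int_\T\frac{F(e^{y_l}\cdot)}{\mu(y_l)\sigma(y_l)}\overline{X_l}
+\sum_k\int_\T\frac{F(e^{x_k}\cdot)}{\mu(x_k)\sigma(x_k)}\overline{Y_k}.
\end{equation}

Interchanging $(\om,p)$ and $(\nu,q')$ preserves $s$ and interchanges $\XX$ and $\YY$, apart from the rule for ties, which plays no role below. It therefore suffices to discuss $\XX$ and the first sum in \eqref{rep}. For $l\in L_k$ put
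$$
\delta_l^+=x_k-y_l+\frac1{M_k},\qquad\delta_l^-=y_l-x_{k-1}+\frac1{M_{k-1}}.
$$
All objects with a minus sign are omitted when $k=0$. By \eqref{sep}, $\delta_l=\min\{\delta_l^+,\delta_l^-\}$. We denote the Hardy--Littlewood maximal operator on $\T$ by $\MM$, and recall that $\PP_tw\lesssim\MM w$ for $w\ge0$.

\medskip
\noindent\emph{Proof of sufficiency in Theorem~\ref{T1}}.
Let $g$ and $h$ be polynomials and $F=gh$. By H\"older's inequality and \eqref{norm}, the first sum in \eqref{rep} is at most a constant times
$$
\|h\|_{A^{q'}_\nu}\bigg(\sum_k\sum_{l\in L_k}\int_\T|T_{y_l}g|^q|X_l|^q\bigg)^{\frac1q}
$$
in modulus. Fix $k$ and write $\gamma(z)=\alpha_{m_k}z^{-m_k}g(z)=\gamma_+(z)+\gamma_-(z)$, where $\gamma_-$ collects the negative powers. Put $x^+=x_k+1/M_k$ and $x^-=x_{k-1}-1/M_{k-1}$. By \eqref{sep}, $x^+<x_{k+1}$ and $x^->x_{k-2}$. Hence $|\gamma(e^{x^\pm}\cdot)|=e|T_{x^\pm}g|$. The M.~Riesz theorem and \eqref{convex} show that $v_\pm=|\gamma_\pm(e^{x^\pm}\cdot)|$ satisfies
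$$
\|v_\pm\|_p\lesssim\max_{|i-k|\le2}\|T_{x_i}g\|_p.
$$
Set $w_k=\MM(v_+^q)+\MM(v_-^q)$. Since $p/q>1$, \eqref{norm} gives $\sum_k\|w_k\|_{p/q}^{p/q}\lesssim\|g\|^p_{A^p_\om}$. For $l\in L_k$, the Poisson formula and Jensen's inequality give
$$
|T_{y_l}g|^q=|\gamma(e^{y_l}\cdot)|^q\lesssim\PP_{\delta_l^+}(v_+^q)+\PP_{\delta_l^-}(v_-^q)\lesssim\PP_{\delta_l}w_k.
$$
As $(p/q)'=s/q$, we conclude that
$$
\sum_k\sum_{l\in L_k}\int_\T|T_{y_l}g|^q|X_l|^q\lesssim\sum_k\int_\T w_k\sum_{l\in L_k}\PP_{\delta_l}|X_l|^q\lesssim\|g\|_{A^p_\om}^q\XX(b)^q.
$$
Thus $\|H_b\|\lesssim\XX(b)+\YY(b)$.\hfill$\Box$

\medskip
For the necessity we use weights on $\T$. Let $C_1$ be twice the norm of $\MM$ on $L^{p/q}(\T)$, and call a positive $w\in L^{p/q}(\T)$ \emph{admissible} if $\MM w\le C_1w$. Each non-zero $w\ge0$ has the admissible majorant $\sum_{j\ge0}C_1^{-j}\MM^jw$ of Rubio de Francia, whose norm is at most $2\|w\|_{p/q}$. If $w$ is admissible, so is $W=\PP_tw$. In particular $W^{1-q'}$ satisfies the Muckenhoupt condition $A_{q'}$ with a uniform constant. By the Hunt--Muckenhoupt--Wheeden theorem \cite{HMW}, the projections onto intervals of indices are then uniformly bounded on $L^{q'}(W^{1-q'})$.

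The kernels of $\PP_t$ and $\PP_{2t}$ are comparable, so an admissible $w$ satisfies
\begin{equation}\label{mono}
\PP_tw\lesssim\PP_{t'}w,\quad 0\le t'\le2t.
\end{equation}
Comparing translates of the kernel gives
\begin{equation}\label{harnack}
\PP_tw(e^{i\theta})\lesssim\left(1+\frac{|\theta-\theta'|}t\right)^2\PP_tw(e^{i\theta'}).
\end{equation}
In \eqref{harnack} we may replace $\PP_tw(e^{i\theta'})$ by $w(e^{i\theta'})$. Taking logarithms and integrating in $\theta'$ against the kernel of $\PP_t$ centered at $\theta$, we get
\begin{equation}\label{outer}
\PP_tw\lesssim\exp(\PP_t\log w).
\end{equation}

\begin{lemma}\label{L:fact}
Fix $k$ with $L_k\ne\emptyset$ and a sign $\pm$, and put $k^+=k$, $k^-=k-1$. Let $w$ be admissible. For $l\in L_k$, let $f_l$ have spectrum in $[n_l,n_{l+1}]$, and set
$$
W_l=\PP_{\delta_l^\pm+1/N_l}w,\qquad c_l=\int_\T|S_{y_l}f_l|^{q'}W_l^{1-q'}.
$$
Then $F=\alpha_{m_k}^{-1}z^{m_k}\sum_{l\in L_k}f_l$ is the sum of two functions of the form
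\begin{equation}\label{avg}
\int_\T g(\z z)\sum_{l\in L_k}h_l(\z z)\,d\kappa(\z).
\end{equation}
Here $\kappa$ is a complex measure, $g$ has spectrum in $[m_{k^\pm},m_{k^\pm+1}]$, $h_l$ has spectrum in $[n_l,n_{l+1}]$, and
$$
\|\kappa\|\lesssim1,\qquad\|T_{x_{k^\pm}}g\|_p^p\lesssim\|w\|_{p/q}^{p/q},\qquad
\sum_{l\in L_k}\|S_{y_l}h_l\|_{q'}^{q'}\lesssim\sum_{l\in L_k}c_l.
$$
\end{lemma}

\begin{proof}
Consider the plus sign. Let $j=\max L_k$, $\delta=\delta_j^++1/N_j$ and $D=\lfloor1/(4\delta)\rfloor$. Then
\begin{equation}\label{D}
4D\le\min\{M_k,N_j\},\qquad4D(x_k-y_j)\le1.
\end{equation}
Let $J$ be the cube of the Fej\'er kernel of degree $\lfloor D/3\rfloor$, normalized to have mean one. Then $\int_{-\pi}^\pi(1+|\theta|/\delta)^4J(\theta)\,d\theta\lesssim1$, so $J*W_j^{2/q}\asymp W_j^{2/q}$ by \eqref{harnack}. By the Fej\'er--Riesz theorem, $J*W_j^{2/q}=|O|^2$ on $\T$ for a polynomial $O$ of degree at most $D$ with no zeros in $\overline\D$. Put
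$$
Q(z)=O(e^{-y_j}z),\qquad g=\alpha_{m_k}^{-1}z^{m_k}Q.
$$
By \eqref{spec} and \eqref{D}, $\|T_{x_k}g\|_p=\|O(e^{x_k-y_j}\cdot)\|_p\lesssim\|O\|_p\lesssim\|w\|_{p/q}^{1/q}$.

Let $i,l\in L_k$ and $t=|y_i-y_l|$. We have $\delta_i^+\le t+\delta_l^+$. We also have $1/N_j\le\delta_l^++1/N_l$, because $\delta_l^+\ge y_j-y_l\ge2/N_j$ if $l<j$. Since $\log|O|$ is harmonic, \eqref{outer} for $W_j$ and \eqref{mono} give
$$
|Q(e^{y_i}\cdot)|^q\gtrsim\PP_{y_j-y_i}W_j=\PP_{\delta_i^++1/N_j}w\gtrsim\PP_tW_l.
$$
On the other hand, \eqref{off} and H\"older's inequality give
$$
|S_{y_i}f_l|\lesssim e^{-|i-l|}\Big(\PP_t\big(|S_{y_l}f_l|^{q'}W_l^{1-q'}\big)\Big)^{\frac1{q'}}(\PP_tW_l)^{\frac1q}.
$$
Hence $\|S_{y_i}(f_l/Q)\|_{q'}\lesssim e^{-|i-l|}c_l^{1/q'}$, and $f=\sum_{l\in L_k}f_l$ satisfies
\begin{equation}\label{quot}
\sum_{i\in L_k}\|S_{y_i}(f/Q)\|_{q'}^{q'}\lesssim\sum_{l\in L_k}c_l.
\end{equation}

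Assume first that $\deg f\le n_{j+1}-D$. Let $h$ be the Maclaurin polynomial of $f/Q$ of degree $n_{j+1}$, and cut it at the nodes into pieces $h_l$, $l\in L_k$. The bound for the $h_l$ follows from \eqref{quot} and the M.~Riesz theorem. With $n=m_k+n_{j+1}$, the difference $gh-F$ has spectrum in $(n,n+D]$, while $\deg F\le n-D$. If $D=0$, then $F=gh$. Otherwise, consider the trapezoidal multiplier which equals $1$ on $[n,n+D]$ and vanishes outside $(n-D,n+2D)$. It maps $gh$ to $gh-F$. Its kernel is $1/D$ times a product of two sums of $D$ and $2D$ consecutive exponentials, so it has $L^1$-norm at most $\sqrt2$. Thus $F$ has the form \eqref{avg} with $\|\kappa\|\le1+\sqrt2$.

Assume next that $f=f_j$ has spectrum in $(n_{j+1}-D,n_{j+1}]$. By \eqref{D}, the first case applies to $(e^{-y_j}z)^{-D}f$, with the same $c_j$. Multiply the resulting $g$ by $(e^{-y_j}z)^D$ and $d\kappa$ by $\overline\z^D$. This represents $F$ in the form \eqref{avg}, and the conditions on $g$ persist by \eqref{D}.

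A general $f$ is the sum of two functions of these types, and cutting $f_j$ in two is a uniformly bounded operation on $L^{q'}(W_j^{1-q'})$. This settles the plus sign.

The minus sign is obtained by the substitution $z\mapsto1/z$, which changes the signs of all indices and slopes and preserves \eqref{sep} and \eqref{off}. Explicitly, one takes $j=\min L_k$ and $Q(z)=O(e^{y_j}/z)$ with $|O(\overline\xi)|^q\asymp W_j(\xi)$, and keeps the terms of degree at least $n_j$ in the Laurent series of $f/Q$ at infinity.
\end{proof}

\noindent\emph{Proof of necessity in Theorem~\ref{T1}}.
Assume that $H_b$ is bounded. Let $k$ run through a finite set, and let $w_k$ be admissible with $\sum_k\|w_k\|_{p/q}^{p/q}\le1$. By duality and the existence of admissible majorants, it suffices to prove, for each sign, that
\begin{equation}\label{goal}
\sum_k\sum_{l\in L_k}\int_\T|X_l|^q\,\PP_{\delta_l^\pm}w_k\lesssim\|H_b\|^q.
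\end{equation}
The block $X_l$ is reproduced by a modulated de la Vall\'ee Poussin kernel of order $N_l$, and therefore $|X_l|^q\lesssim\PP_{1/N_l}|X_l|^q$. So the left side of \eqref{goal} is at most a constant times the finite sum
$$
\Sigma=\sum_k\sum_{l\in L_k}\int_\T|X_l|^qW_l,\qquad W_l=\PP_{\delta_l^\pm+1/N_l}w_k.
$$
Define $f_l$ by letting $\xi^{m_k}S_{y_l}f_l$ be the projection of $|X_l|^{q-2}X_lW_l$ onto $[m_k+n_l,m_k+n_{l+1})$. Then $c_l\lesssim\int_\T|X_l|^qW_l$ in the notation of Lemma~\ref{L:fact}. By \eqref{rep}, the polynomials $F_k=\alpha_{m_k}^{-1}z^{m_k}\sum_{l\in L_k}f_l$ satisfy $\Lambda_b(\sum_kF_k)=\Sigma$.

Lemma~\ref{L:fact} writes $\sum_kF_k$ as the sum of two functions of the form
$$
\sum_k\E\bigg[\lambda_kg_k(\z_kz)\sum_{l\in L_k}h_l(\z_kz)\bigg]
=\E\bigg[\bigg(\sum_kr_k\lambda_kg_k(\z_kz)\bigg)\bigg(\sum_kr_k\sum_{l\in L_k}h_l(\z_kz)\bigg)\bigg].
$$
Here $\z_k$ has distribution $|\kappa_k|/\|\kappa_k\|$, $\lambda_k$ is a function of $\z_k$ with $|\lambda_k|=\|\kappa_k\|$, and the $r_k$ are independent random signs, independent of the $\z_k$. By \eqref{synth}, for every outcome the first factor has $A^p_\om$-norm $\lesssim1$ and the second has $A^{q'}_\nu$-norm $\lesssim\Sigma^{1/q'}$. Hence $\Sigma\lesssim\|H_b\|\Sigma^{1/q'}$, which gives \eqref{goal}.\hfill$\Box$

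\medskip
\noindent\emph{Proof of Theorem~\ref{T2}}.
For $u\in L^1_\nu$, the Maclaurin coefficients of $P_\nu u$ are $\langle u,z^n\rangle_{L^2_\nu}/(2\nu_{2n+1})$. Further, $H_b(g,h)=\langle h,f\overline g\rangle_{L^2_\nu}$ for polynomials $g$ and $h$. If $h^\nu_f$ is bounded, then $H_b(g,h)=\langle h,h^\nu_f(g)\rangle_{L^2_\nu}$, so $\|H_b\|\le\|h^\nu_f\|$.

Conversely, let $H_b$ be bounded and fix $g$. The Hahn--Banach theorem gives $u$ with $\|u\|_{L^q_\nu}\le\|H_b\|\|g\|_{A^p_\om}$ and $H_b(g,h)=\langle h,u\rangle_{L^2_\nu}$ for all polynomials $h$. Comparing coefficients gives $h^\nu_f(g)=P_\nu u$. The projection $P_\nu$ is bounded on $L^q_\nu$ if $q=2$, and also if $\nu\in\DD$ by \cite[Theorem~7]{PR21}. In these cases $\|h^\nu_f\|\lesssim\|H_b\|$. Now apply Theorem~\ref{T1}.\hfill$\Box$

\section{Proof of Theorem~\ref{T3}}

We use Theorem~\ref{T1} with $\nu=\om$, $p=p_1$ and $q'=p_2$, so that $s=p_0'$. Let $\mu_0$ be the maximal term of $(\om,p_0)$. By Lemma~\ref{L:poly}, each of the functions
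\begin{equation}\label{three}
p_0\log\mu_0,\qquad p_1\log\mu,\qquad p_2\log\sigma
\end{equation}
differs from $x\mapsto\sup_{u\ge0}(ux-\log(2\om_{u+1}))$ by a bounded function. So their second differences agree up to an additive constant. The slope of $\log\sigma$ jumps by $N_l$ at $y_l$, and hence
\begin{equation}\label{second}
\log\sigma(y+t)+\log\sigma(y-t)-2\log\sigma(y)=\sum_lN_l(t-|y-y_l|)^+,\quad0<t<-y.
\end{equation}
The analogous formula holds for $\mu$. We draw two conclusions.

First, let $y_a<y_{a'}$ lie in an interval on which $\log\mu_0$ is linear. Taking $y-t=y_a$ and $y+t=y_{a'}$ in \eqref{second} and using \eqref{sep}, we get $a'-a\lesssim1$. Since $\mu\sigma\asymp\mu_0$ by \eqref{three}, the estimates \eqref{convex} and \eqref{norm} for $(\om,p_0)$ give
\begin{equation}\label{traces}
\sum_l\left(\frac{\|F(e^{y_l}\cdot)\|_{p_0}}{\mu(y_l)\sigma(y_l)}\right)^{p_0}\lesssim\|F\|_{A^{p_0}_\om}^{p_0}
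\end{equation}
for each polynomial $F$.

Second, take $y=y_l$ and $t=\delta_l$. In the sum $\sum_kM_k(\delta_l-|y_l-x_k|)^+$ each term is at most one, and by \eqref{sep} at most two terms are non-zero. Therefore $N_l\delta_l\lesssim1$ by \eqref{second}. Write $X_l=\xi^{m_k+n_l}v$, where $v$ is a polynomial of degree less than $N_l$. By \eqref{spec},
$$
\|X_l\|_s\le e^{N_l\delta_l}\|v(e^{-\delta_l}\cdot)\|_s\lesssim\big\|(\PP_{\delta_l}|X_l|^q)^{1/q}\big\|_s.
$$
As $s>q$, it follows that $\sum_l\|X_l\|_s^s\lesssim\XX(b)^s$.

The same arguments apply to $x_k$ and $Y_k$. Thus \eqref{rep}, \eqref{traces}, H\"older's inequality and Theorem~\ref{T1} yield
\begin{equation}\label{dual}
|\Lambda_b(F)|\lesssim\|H_b\|\|F\|_{A^{p_0}_\om}.
\end{equation}
The Banach space $Z=A^{p_1}_\om\odot A^{p_2}_\om$ is contractively contained in $A^{p_0}_\om$ by H\"older's inequality. Given a polynomial $F$, choose $\Lambda\in Z^\star$ of norm one with $\Lambda(F)=\|F\|_Z$. On polynomials $\Lambda=\Lambda_b$ for some $b$ with $\|H_b\|\le1$, so \eqref{dual} gives $\|F\|_Z\lesssim\|F\|_{A^{p_0}_\om}$. The density of polynomials in $A^{p_0}_\om$ completes the proof.\hfill$\Box$

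\section{Proof of Theorem~\ref{T4}}

In this section $\Delta$ is the distributional Laplacian divided by $2\pi$, and unmarked integrals of functions are taken with respect to Lebesgue measure on $\D$. Subharmonic functions are not identically $-\infty$, and a locally integrable function with $\Delta u\ge0$ is identified with its subharmonic representative. Put
$$
\ell(z)=\log\frac1{1-|z|^2},\qquad\varphi_a(z)=\frac{a-z}{1-\overline az},\qquad G(a,z)=-\log|\varphi_a(z)|.
$$
The following approximation lemma is the main step.

\begin{lemma}\label{L:approx}
There is an absolute constant $C_0\ge1$ with the following property. Let $\phi,\psi\in C^\infty(\D)$ be real with $|\Delta\psi|\le\Delta\phi\le M\Delta\ell$, and let $u\le\phi$ be subharmonic. Then there is a real $w\in L^1_{\rm loc}(\D)$ such that
$$
-\Delta u\le\Delta w\le\Delta u,\qquad|\psi-w|\le C_0(\phi-u+M)\quad\text{a.e.}
$$
\end{lemma}

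\begin{proof}
All constants in this proof are absolute. Let $d=\phi-u\ge0$ and $t_a=1-|a|$. For $|a|<R<1$, let $G_R$ be the Green function of $\{|z|<R\}$, extended by zero. The Poisson--Jensen formula and the bound on $\Delta\phi$ give
\begin{equation}\label{PJ}
\begin{gathered}
\int_\T\frac{R^2-|a|^2}{|R\xi-a|^2}\,d(R\xi)\,\frac{|d\xi|}{2\pi}+\int G_R(a,\cdot)\,\Delta u=d(a)+\int G_R(a,\cdot)\,\Delta\phi,\\
\int G_R(a,\cdot)\,\Delta\phi\le M\log\frac{1-|a|^2}{1-R^2}.
\end{gathered}
\end{equation}
Since
$$
2G_R(a,z)=\log\left(1+\frac{(R^2-|a|^2)(R^2-|z|^2)}{R^2|z-a|^2}\right),
$$
we have $G(a,z)\lesssim G_R(a,z)$ when $R=1-t_a/8$ and $t_z\ge t_a/4$. Hence
\begin{equation}\label{inner}
\int_{t_z\ge t_a/4}G(a,z)\,(\Delta u+\Delta\phi)\lesssim d(a)+M.
\end{equation}
Integrating \eqref{PJ} over $1-\frac34t_a<R<1$ gives
$$
\int_{t_z\le3t_a/4}\frac{d(z)+M}{|1-\overline az|^2}\lesssim d(a)+M.
$$
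Let $B$ be a disc with center $z_0$ and radius $\rho=t_{z_0}/8$. Testing $\Delta u=\Delta\phi-\Delta d$ against a cut-off function shows that $\rho^2|\Delta d|(\frac32B)\lesssim\int_{2B}(d+M)$. The interior gradient estimate for the Laplacian then gives
$$
\rho\int_B|\nabla d|\lesssim\int_{\frac32B}d+\rho^2|\Delta d|(\tfrac32B)\lesssim\int_{2B}(d+M).
$$
Covering $\{t_z\le t_a/2\}$ by such discs, with bounded overlap of the discs $2B$, we obtain
\begin{equation}\label{near}
\int_{t_z\le t_a/2}\frac{d(z)+t_z|\nabla d(z)|}{|1-\overline az|^2}\lesssim d(a)+M.
\end{equation}

Let $V\in C_c^\infty(\D)$ be real, so that $V(z)=-\int G(\cdot,z)\Delta V$. Choose a smooth $0\le\chi\le1$ which equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Integrating in $a$, define
$$
V_1(z)=-\int\chi(t_z/t_a)\,G(a,z)\,\Delta V(a).
$$
By \eqref{inner} and Fubini's theorem,
\begin{equation}\label{V0}
\int|V-V_1|\,(\Delta u+\Delta\phi)\lesssim\int|\Delta V|(d+M).
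\end{equation}
The function $V_1$ is smooth and vanishes for $|z|\le\frac12$. It also vanishes near $\T$, where it equals $V$. Write $V_1=yU$ with $y(z)=\log\frac1{|z|}$. If $t_z\le t_a/2$, then $\varrho=1-|\varphi_a(z)|^2\le\frac89$, and each of the three factors in
$$
\frac{G(a,z)}{y(z)}=\frac{1-|z|^2}{y(z)}\cdot\frac{1-|a|^2}{|1-\overline az|^2}\cdot\frac{-\log(1-\varrho)}{2\varrho}
$$
has logarithmic gradient $\lesssim1/t_a$. The first and last factors are bounded. Consequently
$$
|\nabla U(z)|\lesssim\int_{t_a\ge2t_z}\frac{|\Delta V(a)|}{|1-\overline az|^2}.
$$
Now $|U|$ is Lipschitz with compact support in $\D\setminus\{0\}$, the function $y$ is harmonic there, and $d\in W^{1,1}_{\rm loc}$. Integration by parts and \eqref{near} give
\begin{equation}\label{V1}
\int|V_1|\,\Delta d=-\frac1{2\pi}\int\nabla|U|\cdot(y\nabla d-d\,\nabla y)\lesssim\int|\Delta V|(d+M).
\end{equation}
Since $\Delta\phi=\Delta u+\Delta d$, \eqref{V0} and \eqref{V1} imply
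$$
\left|\int V\Delta\psi\right|\le\int|V|\,\Delta\phi\le\int|V|\,\Delta u+C_0\int|\Delta V|(d+M).
$$
Apply the Hahn--Banach theorem to the subspace of pairs $(V,\Delta V)$ in the direct sum of $L^1(\Delta u)$ and $L^1(C_0(d+M))$. It gives real functions $\gamma$ and $v$ with $|\gamma|\le1$ and $|v|\le C_0(d+M)$ such that $\Delta\psi=\gamma\Delta u+\Delta v$. Take $w=\psi-v$.
\end{proof}

\begin{lemma}\label{L:split}
Let $M\ge1$, and let $\phi_1,\phi_2\in C^\infty(\D)$ satisfy
\begin{equation}\label{lap}
M^{-1}\Delta\ell\le\Delta\phi_i\le M\Delta\ell,\quad i=1,2.
\end{equation}
Let $u$ be subharmonic with $d=\phi_1+\phi_2-u\ge0$. Then $u=u_1+u_2$, where the $u_i$ are subharmonic and
$$
u_i\le\phi_i-\kappa d+C,\quad i=1,2,
$$
with constants $\kappa,C>0$ depending only on $M$.
\end{lemma}

\begin{proof}
Put $\psi=\phi_1-\phi_2$, $\phi^t=\phi_1+\phi_2+t\psi$ and $T=1+M^{-2}$. For $|t|\le T$ we have
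$$
M^{-2}|\Delta\psi|\le M^{-1}\Delta\ell\le\Delta\phi^t\le3M\Delta\ell.
$$
Fix $0<\e\le1/(C_0M^2)$ such that $T/\e$ is an integer. Let $|t|\le T$, let $c$ be a constant, and let $v\le\phi^t+c$ be subharmonic. Apply Lemma~\ref{L:approx} to $\phi^t+c$, $M^{-2}\psi$ and $v$. With the resulting $w$, the functions $v_\pm=v\pm\e M^2w$ are subharmonic, their mean is $v$, and
$$
v_\pm\le v\pm\e\psi+(\phi^t+c-v+3M)=\phi^{t\pm\e}+c+3M.
$$

Start from $v=u$ and $t=c=0$, and repeat this step. Choose each sign by a fair coin, and stop if $|t|=T$. After $n$ steps we have a symmetric random variable $t_n$ and a random subharmonic function $v_n$, both taking finitely many values, such that
$$
\E v_n=u,\qquad v_n\le\phi^{t_n}+3Mn.
$$
The walk stops almost surely, so $\E|t_n|\to T>1$. Fix $n=n(M)$ with $\lambda=\E|t_n|>1$, and put
$$
\theta_1=\frac12\left(1+\frac{\operatorname{sgn}t_n}\lambda\right),\qquad\theta_2=1-\theta_1,\qquad u_i=\E[\theta_iv_n].
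$$
Then $\theta_i\ge\kappa=\frac12(1-\lambda^{-1})$, $\E\theta_i=\frac12$ and $\E[\theta_i\phi^{t_n}]=\phi_i$. So the $u_i$ are subharmonic with sum $u$, and
$$
\phi_i+\tfrac32Mn-u_i=\E\big[\theta_i(\phi^{t_n}+3Mn-v_n)\big]\ge\kappa d.\qedhere
$$
\end{proof}

\begin{lemma}\label{L:random}
Let $0<p_1,p_2<\infty$, let $\phi_1,\phi_2$ be as in Lemma~\ref{L:split}, and let $F\not\equiv0$ be a polynomial with $|F|\le e^{\phi_1+\phi_2}$ on $\D$. Then there is a random factorization $F=g_1g_2$ into analytic functions on $\D$, with finitely many outcomes, such that
$$
\E|g_i(z)|^{p_i}\le C(M,p_1,p_2)\,e^{p_i\phi_i(z)},\quad z\in\D,\quad i=1,2.
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:split} to $u=\log|F|$. Let $a_j$ be the zeros of $F$ in $\D$, repeated according to multiplicity. Since $0\le\Delta u_1\le\Delta u$, there are $\theta_j\in[0,1]$ and an analytic $H$ such that $u_1=\operatorname{Re}H-\sum_j\theta_jG(a_j,\cdot)$. Let $\e_j\in\{0,1\}$ be independent with $\E\e_j=\theta_j$, and put $g_1=e^H\prod_j\varphi_{a_j}^{\e_j}$ and $g_2=F/g_1$. Both functions are analytic, and
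$$
\log|g_i|=u_i+(-1)^i\sum_j(\e_j-\theta_j)G(a_j,\cdot).
$$

Fix $z$, and for $t>0$ let $I_t(v)$ be the mean of $v\circ\varphi_z$ over the circle of radius $e^{-t}$. Then
$$
I_t(G(a,\cdot))=\min\{G(a,z),t\},\qquad I_t(\ell)=\ell(z)-\log(1-e^{-2t}).
$$
Let $\delta=4\kappa/\max\{p_1,p_2\}$, $\gamma_j=\min\{G(a_j,z),\delta\}$ and $\phi=\phi_1+\phi_2$. Since $2M\ell-\phi$ is subharmonic, for $0<t<\delta$ we have
$$
\sum_j(\gamma_j-t)^+=I_t(u)-I_\delta(u)\le I_t(\phi)-I_\delta(\phi)+I_\delta(d)\le2M\log\frac\delta t+I_\delta(d).
$$
Integration in $t$ gives $\sum_j\gamma_j^2\le2\delta(I_\delta(d)+2M)$. Now use $\log|g_i(z)|\le I_\delta(\log|g_i|)$ and Hoeffding's inequality $\E e^{x(\e_j-\theta_j)}\le e^{x^2/8}$. We get
$$
\E|g_i(z)|^{p_i}\le\exp\bigg(p_iI_\delta(u_i)+\frac{p_i^2}8\sum_j\gamma_j^2\bigg)
\le C\exp\bigg(p_iI_\delta(\phi_i)+p_i\Big(\frac{p_i\delta}4-\kappa\Big)I_\delta(d)\bigg).
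$$
The last term in the exponent is non-positive. Finally $I_\delta(\phi_i)\le\phi_i(z)-M\log(1-e^{-2\delta})$, because $M\ell-\phi_i$ is subharmonic.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{T4}}.
We use two known facts about a weight $\tau\in\DDD$. The first is that $\|f\|_{A^p_\tau}\asymp\|f\|_{A^p_{\widetilde\tau}}$ for $0<p<\infty$ and analytic $f$ \cite[Proposition~5]{PRS}. The second is that, for some $0<a\le b$,
\begin{equation}\label{power}
\left(\frac{1-t}{1-r}\right)^b\lesssim\frac{\widehat\tau(t)}{\widehat\tau(r)}\lesssim\left(\frac{1-t}{1-r}\right)^a,\quad0\le r\le t<1;
\end{equation}
see \cite[Lemma~2.1]{P} and \cite[(2.27)]{PR21}. The first fact and H\"older's inequality give $\|gh\|_{A^{p_0}_\eta}\lesssim\|g\|_{A^{p_1}_\om}\|h\|_{A^{p_2}_\nu}$.

Write $\tau_1=\om$ and $\tau_2=\nu$, take $a$ and $b$ valid for both, and put $\e=a/2$ and $N=b+2$. By \eqref{power},
\begin{equation}\label{FR}
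\int_\D\frac{\widetilde{\tau_i}(z)\,dA(z)}{(1-|z|^2)^\e|1-\overline\z z|^N}
\lesssim\int_0^1\frac{\widehat{\tau_i}(r)\,dr}{(1-r)^{1+\e}(1-|\z|r)^{N-1}}
\lesssim\frac{\widehat{\tau_i}(\z)}{(1-|\z|)^{N+\e-1}}.
\end{equation}
Let $F$ be a polynomial with $\|F\|_{A^{p_0}_\eta}=1$. For a constant $C_2$ to be chosen, define $\phi_1$ and $\phi_2$ by
$$
e^{p_i\phi_i(z)}=\frac{C_2}{(1-|z|^2)^\e}\int_\D\frac{(1-|\z|)^{N+\e-1}}{\widehat{\tau_i}(\z)\,|1-\overline\z z|^N}|F(\z)|^{p_0}\widetilde\eta(\z)\,dA(\z).
$$
Restricting the integral to $|\z-z|<(1-|z|)/2$ and using subharmonicity, we obtain $e^{p_i\phi_i}\gtrsim C_2|F|^{p_0}\widehat\eta/\widehat{\tau_i}$. By the hypothesis on the weights we may therefore fix $C_2$, independently of $F$, so that $|F|\le e^{\phi_1+\phi_2}$. Further, $\int_\D e^{p_i\phi_i}\widetilde{\tau_i}\,dA\lesssim1$ by \eqref{FR}.

The integral defining $\phi_i$ has the form $\int|k_\z(z)|^2\,dm(\z)$, where $m$ is a finite positive measure and $k_\z(z)=(1-\overline\z z)^{-N/2}$. Applying $\partial\overline\partial$ to its logarithm gives the variance of $k_\z'(z)/k_\z(z)$ under the probability measure proportional to $|k_\z(z)|^2dm(\z)$. This variance is at most $N^2(1-|z|^2)^{-2}=N^2\partial\overline\partial\ell$. Hence
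$$
\e\Delta\ell\le p_i\Delta\phi_i\le(\e+N^2)\Delta\ell,
$$
and \eqref{lap} holds with $M$ independent of $F$. Lemma~\ref{L:random} now gives
$$
\E\big[\|g_1\|^{p_1}_{A^{p_1}_\om}+\|g_2\|^{p_2}_{A^{p_2}_\nu}\big]\lesssim1.
$$
Some outcome therefore provides $F=gh$ with $\|g\|_{A^{p_1}_\om}\lesssim1$ and $\|h\|_{A^{p_2}_\nu}\lesssim1$.

A general $F$ of norm one is a limit of polynomials of norm one. Their factors form normal families, so passing to a subsequence and applying Fatou's lemma completes the proof.\hfill$\Box$

\end{document}
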